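\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mint}{\textsc{Mint}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Th}{\mathrm{Th}_\forall(\C)}
\newcommand{\Se}{\mathsf{Se}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\ifte}{\mathsf{if}}
\newcommand{\bx}{\mathsf{box}\,}
\newcommand{\unbox}{\mathsf{unbox}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\ze}{\mathsf{zero}}
\newcommand{\su}{\mathsf{succ}}
\newcommand{\nbe}{\mathsf{nbe}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\Dne}{\Downarrow^{\mathrm{ne}}}
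\newcommand{\intp}[1]{\llbracket #1\rrbracket}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MM}{\mathbb{M}}

\title{Kripke-style Modal Type Theories over Arbitrary Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This report extends normalization for Kripke-style modal dependent type theory from the
systems $K$, $T$, $K4$ and $S4$ to every class of Kripke frames. Accessibility and
equality of worlds are Booleans with definitional case analysis, and the frame
conditions hold definitionally. We prove that normal forms exist for every class, and
that a sound and complete normalization algorithm exists exactly when the universal
theory of the class is decidable. The main tool is a finite support theorem for nested
oracle queries.
\end{abstract}

\section{Introduction}

A Kripke-style type theory keeps track of worlds in its contexts, and the accessibility
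relation between them decides where a value of type $\square T$ may be
opened~\cite{DP}. Hu and Pientka~\cite{HP} carried this idea to Martin-L\"of type theory
with large elimination and cumulative universes. Their main theorem gives a sound and
complete normalization by evaluation (NbE) algorithm for four variants of the resulting
theory, \Mint. It was later mechanized by Hu, Jang and Pientka~\cite{HJP}. In this report
we let the frames be arbitrary and determine when such a theorem holds.

\subsection{Modality by Frames}

The variants $K$, $T$, $K4$ and $S4$ correspond to all frames, reflexive frames,
transitive frames and preorders. A stack of contexts suffices for them, because a box is
only ever opened at or after the world where it lives. Most other frame conditions ask
for more.
\begin{itemize}
\item Symmetry, as in $S5$, lets us open a box at an earlier world.
\item Linearity, as in $S4.3$, requires a case analysis on which of two worlds comes first.
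\item Bounded branching forces some worlds to be equal.
\item Metric time requires arithmetic on worlds.
\end{itemize}
We therefore name the worlds and take a class $\C$ of frames as the parameter of the theory.

\subsection{Earlier Systems}

Named worlds come from the labelled natural deduction of Simpson~\cite{Simpson} and of
Basin, Matthews and Vigan\`o~\cite{BMV}, which covers large families of propositional
logics. Murphy et al.~\cite{MCHP} use them in a simply typed calculus for $S5$.
Borghuis~\cite{Borghuis} adds modal axioms to pure type systems through import and export
rules. Valliappan, Ruch and Tom\'e Corti\~nas~\cite{VRT} give NbE for simply typed
Fitch-style calculi, again for $K$, $T$, $K4$ and $S4$.

The most general normalization theorem we know for modal dependent types is Gratzer's,
for multimodal type theory~\cite{Gratzer}. Its parameter is a $2$-category of modalities.
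This describes transformations between composites of modalities, and does not take
conditions such as linearity or bounded branching as input.

\subsection{Case Analysis on Worlds}

We treat accessibility as a Boolean, and each branch of a conditional may assume the
value of its test. Such assumptions were used for simple types by Altenkirch, Dybjer,
Hofmann and Scott~\cite{ADHS}, and proposed for dependent types by
Altenkirch~\cite{Smart} and Maillard~\cite{Maillard}. The topes of Riehl and
Shulman~\cite{RS} are a related device. Cavallo and H\"ofer~\cite[Remark 3.4]{CH} list
decidability of dependent type theory with the $\eta$ law for binary sums as open, so we
prove what we need about Booleans directly.

Our subject is the interaction with frames, where tests are no longer independent of each
other. Let $F:\square\Bool\to\Bool$ be a variable, let the worlds be ordered, and put
\[
  B(v):=F(\bx u.\,u\le v),\qquad A:=F(\bx v.\,B(v)).
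\]
For $A$ and $B(v_1)$ to have different values, the two arguments of $F$ must differ at
some world $v_2$. This involves the value of $B(v_2)$, which may in turn have to be
separated from $A$ at a world $v_3$, and so on. The frames need not supply fresh worlds,
nor allow worlds found for different purposes to coexist. We show that this regress can
always be cut off after finitely many steps.

\subsection{Contributions}

For every nonempty class $\C$ of frames, we
\begin{itemize}
\item define a theory $\Mint(\C)$ in which the universal consequences of $\C$ hold
  definitionally (Section~\ref{sec:syntax});
\item prove that every term has a $\beta$-normal, $\eta$-long form
  (Theorem~\ref{thm:fund});
\item prove that evaluation in frames, relative to an oracle for neutral Booleans,
  characterizes equivalence (Theorem~\ref{thm:sep}), and that oracles which inspect
  finitely many positions suffice (Theorem~\ref{thm:support});
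\item obtain a sound and complete normalization algorithm \emph{if and only if} the
  universal theory of $\C$ is decidable (Theorem~\ref{thm:main}).
\end{itemize}
This covers all fifteen logics of the modal cube. For the four original systems it
identifies no two normal forms of \Mint. Unlike the algorithm of Hu and Pientka, ours
uses unbounded search, and we prove no complexity bound. As in their work, necessity is
the only primitive kind of modality. A primitive possibility with an $\eta$ law is left
open.

\section{$\Mint(\C)$: Dependent Types over a Class of Frames}\label{sec:syntax}

In this section we define the theory. Fix a finite first-order signature with equality,
whose relation symbols have positive arity. A \emph{frame} is a structure for this
signature, and $\C$ is a nonempty class of frames. Its \emph{universal theory} $\Th$ is
the set of quantifier-free formulas valid in $\C$. We write $\omega$ for first-order
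terms and $\alpha$ for atomic formulas over world variables $v$. The letter $\beta$ ranges
over $\{\ttt,\fff\}$.
\begin{align*}
  w,u &::= v\mid f(w_1,\dots,w_n)\mid\ifte(b,w,u) \tag{worlds}\\
  s,t,b,S,T &::= x\mid\Se_i\mid\Pi(x:S).T\mid\lambda x.t\mid t\ s \tag{terms}\\
  &\quad\mid\Nat\mid\ze\mid\su\ t\mid\rec(t,x.T,s,x\,y.s')\\
  &\quad\mid\Bool\mid\ttt\mid\fff\mid R(w_1,\dots,w_n)\mid\ifte(b,s,t)\\
  &\quad\mid\square_R v.T\mid\bx v.t\mid\unbox_w\,t\\
  \Gamma,\Delta &::= \cdot\mid\Gamma,v\mid\Gamma,x:T@w\mid\Gamma,b=\beta \tag{contexts}
\end{align*}
Here $f$ is a function symbol and $R$ is a relation symbol, possibly equality.

\subsection{Judgments}

The judgment $\Gamma\vdash t:T@w$ says that $t$ has type $T$ at the world $w$. Equivalence
is written $\approx$, and equivalent worlds and types are interchangeable. A variable is
available at its own world only. Each world carries the usual rules for $\Pi$ with
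$\beta$ and $\eta$, for $\Nat$ with large elimination, and for cumulative universes
$\Se_i$. It also has a type $\Bool$ with elements $\ttt$ and $\fff$. Equivalence of types
does not depend on their universe level.

An entry $b=\beta$ is a \emph{constraint}. It requires $b$ to be a Boolean at some world,
and it yields $b\approx\beta$. A substitution into $\Gamma,b=\beta$ is a substitution
$\gamma$ into $\Gamma$ with $b[\gamma]\approx\beta$. An \emph{expression} $e$ is a world, a
type or a term. Its \emph{sort} is accordingly ``world'', ``type at $w$'' or $T@w$.

Formally, the rules constitute an essentially algebraic theory with explicit
substitutions and full annotations, and the syntax is its initial model, as
in~\cite{Coquand}. We use names for readability and identify equivalent expressions
except when discussing algorithms. The metatheory has Grothendieck universes
$\mathcal V_0\in\mathcal V_1\in\cdots$.

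\subsection{Booleans and Frames}

Let $b$ be a Boolean at any world, and fix a sort in $\Gamma$. If $e_\beta$ has this sort in
$\Gamma,b=\beta$ for both values of $\beta$, then $\ifte(b,e_\ttt,e_\fff)$ has it in
$\Gamma$. The equations are
\[
  \ifte(b,e_\ttt,e_\fff)\approx e_\beta\quad\text{when }b\approx\beta,
  \qquad\qquad\ifte(b,e,e)\approx e.
\]
They imply \emph{splitting}: an equivalence that holds under $b=\ttt$ and under $b=\fff$
holds outright. A context is \emph{inconsistent} if $\ttt\approx\fff$ at some world. Any two
expressions of the same sort are then equivalent.

The term $R(w_1,\dots,w_n)$ is a Boolean at $w_1$. Conditionals turn any quantifier-free
formula $\varphi$ into a Boolean $\ulcorner\varphi\urcorner$ at any world. The class $\C$ enters
through the first of the following rules.
\begin{mathpar}
  \inferrule{\varphi(\vec v)\in\Th}
  {\Gamma\vdash\ulcorner\varphi(\vec w)\urcorner\approx\ttt:\Bool@u}

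  \inferrule{\Gamma\vdash(w=u)\approx\ttt:\Bool@w}{\Gamma\vdash w\approx u}
\end{mathpar}

\subsection{Modality}

For binary $R$, let $\Gamma,wRv$ abbreviate $\Gamma,v,R(w,v)=\ttt$.
\begin{mathpar}
  \inferrule{\Gamma,wRv\vdash T:\Se_i@v}{\Gamma\vdash\square_Rv.T:\Se_i@w}

  \inferrule{\Gamma,wRv\vdash t:T@v}{\Gamma\vdash\bx v.t:\square_Rv.T@w}

  \inferrule{\Gamma\vdash t:\square_Rv.T@w\\R(w,u)\approx\ttt}
  {\Gamma\vdash\unbox_u\,t:T[u/v]@u}
\end{mathpar}
The equations are $\unbox_u(\bx v.t)\approx t[u/v]$ and $t\approx\bx v.\unbox_v\,t$.

For example, let $A$ and $B$ be types available at every world. If $R$ is symmetric in
$\C$, then at any world $w$ we have the following form of the symmetry axiom:
\[
  \lambda a.\bx v.\lambda g.\unbox_v((\unbox_w\,g)\ a)\ :\
  A\to\square(\square(A\to\square B)\to B).
\]
If $R$ is total, then $R(u,v)\approx\ttt$ under the constraint $R(v,u)=\fff$. Existential
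frame conditions are expressed with Skolem functions.

\section{Normal Forms and Gluing Model}

In this section we show that normal forms exist. They contain decision trees and are
not yet unique.

\subsection{Normal Forms}

\emph{Forms} are given by the grammar
\[
  N::=x\mid\omega\mid k(N_1,\dots,N_n)\mid\lambda x.N\mid\bx v.N\mid
  \ifte(N,N,N)\mid\ifte(\alpha,N,N)\mid *,
\]
where $k$ is one of $\app,\unbox,\rec,\ze,\su,\ttt,\fff,\Nat,\Bool,\Se_i,\Pi,\square_R$. We
define inductively when an expression has a \emph{normal form}, $e\Downarrow N$, and when a
term has a \emph{neutral form}, $t\Dne N$. Premises under binders are read in the extended
context. A neutral judgment also records the world and type given by the variable or
elimination rule.
\begin{itemize}
\item $x\Dne x$.
\item If $t\Dne N$ and $s\Downarrow N'$, then $t\ s\Dne\app(N,N')$.
\item If $t\Dne N$ and $u\Downarrow N'$, then $\unbox_u\,t\Dne\unbox(N,N')$.
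\item If $t\Dne N$, and $T,s,s'$ have normal forms $N_1,N_2,N_3$, then
  \[\rec(t,x.T,s,x\,y.s')\Dne\rec(N,\lambda x.N_1,N_2,\lambda x.\lambda y.N_3).\]
\end{itemize}
A \emph{test} is a Boolean with a neutral form, or an atom $\alpha$, which is its own form.
The rules for normal forms are as follows.
\begin{itemize}
\item Constants and first-order terms $\omega$ are their own normal forms. If
  $t\Downarrow N$, then $\su\ t\Downarrow\su(N)$.
\item If $S\Downarrow N$ and $T\Downarrow N'$, then
  $\Pi(x:S).T\Downarrow\Pi(N,\lambda x.N')$. If $t$ is a function and $t\ x\Downarrow N$, then
  $t\Downarrow\lambda x.N$.
\item At a world equivalent to $\omega$, put $N^\omega:=\bx v.\ifte(R(\omega,v),N,*)$. If
  $T\Downarrow N$, then $\square_Rv.T\Downarrow\square_R(N^\omega)$. If $t:\square_Rv.T$ and
  $\unbox_v\,t\Downarrow N$, then $t\Downarrow N^\omega$.
\item If $t\Dne N$, and its type is $\Nat$, a universe, or has a neutral form, then
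  $t\Downarrow N$.
\item If $b$ is a test with form $N$, and $e\Downarrow N_\beta$ under $b=\beta$ for both $\beta$,
  then $e\Downarrow\ifte(N,N_\ttt,N_\fff)$.
\item In an inconsistent context, $e\Downarrow *$.
\end{itemize}
A derivation of $t\Downarrow N$ spells out an annotated term equivalent to $t$, with an
arbitrary expression in each inconsistent branch. We call it a \emph{normal term}.

We write $\Gamma\sqsubseteq\Delta$, and say that $\Delta$ \emph{extends} $\Gamma$, if the identity
on the variables of $\Gamma$ is a substitution from $\Delta$ into $\Gamma$. Both judgments are
preserved by extension, by induction on their derivations.

\subsection{Complete Contexts}

A \emph{limit context} $\Theta$ is a countable directed set of contexts with finitely many
variables in all. A judgment holds in $\Theta$ if it holds in some member. We write
$\Theta\sqsubseteq\Theta'$ if every member of $\Theta$ is extended by a member of $\Theta'$. An
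entry is added to $\Theta$ by adding it to all sufficiently large members. We call $\Theta$
\emph{complete} if it is consistent and every test in it is equivalent to $\ttt$ or $\fff$.

A property of the extensions of a context is \emph{local} if it is preserved by extension,
holds in inconsistent contexts, and holds in $\Delta$ whenever it holds in $\Delta,b=\ttt$
and in $\Delta,b=\fff$ for some test $b$. Having a normal form, equivalence and
inconsistency are all local.

\begin{lemma}\label{lem:local}
A local property that holds in every complete extension of $\Theta$ holds in $\Theta$.
\end{lemma}
\begin{proof}
Suppose that it fails in $\Theta$. For any test $b$, it also fails in $\Theta,b=\beta$ for some
$\beta$, by locality and directedness. Add such constraints one at a time, scheduling the
countably many tests so that every test that appears is eventually treated. The
property fails in the union. So the union is consistent, and it is complete.
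\end{proof}

\subsection{Gluing Model}

We adapt Coquand's proof-relevant model~\cite{Coquand} to presheaves over complete
contexts. \emph{Natural} means compatible with extension.

\begin{definition}
A \emph{predicate} of level $i$ on a type $T$ in a complete context $\Theta$ consists of
\begin{enumerate}
\item a \emph{head}, which is a presentation of $T$ as $\Pi(x:S).T'$ or as $\square_Rv.T'$, or
  the symbol ``none'';
\item a presheaf of sets $T^*(t)\in\mathcal V_i$, indexed by complete
  $\Theta'\sqsupseteq\Theta$ and terms $t:T$ in $\Theta'$;
\item a natural choice of ${\uparrow}t\in T^*(t)$ for all $t$ that have a neutral form.
\end{enumerate}
We require that $T$ has a normal form, and that $t$ has one whenever $T^*(t)$ is inhabited.
\end{definition}

A \emph{witness} for a type is a predicate, and a witness for $t:T$ is an element of
$T^*(t)$. A world has a unique witness if it is equivalent to a first-order term, and
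none otherwise. A witness for a substitution is a list of witnesses for its components,
to which constraints contribute nothing. The model interprets an expression $e$ in $\Gamma$
by a natural map from witnessed substitutions $\gamma$ into $\Gamma$ to witnesses for
$e[\gamma]$.

Binders are handled by the following observation.
\begin{quote}
$(\dagger)$ Let $S$ have a predicate, and let $e$ be an expression in $\Theta,x:S@w$. If
$e[s/x]$ has a witness for every witnessed $s$ in every complete extension of $\Theta$, then
$e$ has a normal form.
\end{quote}
Indeed, $x$ has the witness ${\uparrow}x$ in each complete extension of $\Theta,x:S@w$, so
Lemma~\ref{lem:local} applies. The same argument works for several binders and for the
binder $wRv$. We now interpret the connectives. Heads that we do not mention are ``none''.

\begin{itemize}[label=Case,leftmargin=3em]
\item $\Bool$. A Boolean has a unique witness if it is equivalent to $\ttt$ or $\fff$, and
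  none otherwise. Completeness of the context provides $\uparrow$, and it provides a witness
  for $R(\vec w)$ when $\vec w$ is witnessed.
\item $\ifte(b,e_\ttt,e_\fff)$. The witness for $b[\gamma]$ gives $\beta$ with
  $b[\gamma]\approx\beta$. By consistency, $\beta$ is unique and is the same in all complete
  extensions. Now $\gamma$ is a witnessed substitution into $\Gamma,b=\beta$, and we take the
  witness for $e_\beta[\gamma]$.
\item $\Pi(x:S).T$. The head is this presentation. A witness for $t$ is a natural map from
  witnessed $s:S$ to witnesses for $t\ s$. The type and its witnessed terms have normal
  forms by $(\dagger)$. A witnessed $s$ has a normal form, so we may let ${\uparrow}t$ send it
  to ${\uparrow}(t\ s)$.
\item $\square_Rv.T$ at $w$. This is the previous case, with witnessed worlds $u$ satisfying
  $R(w,u)\approx\ttt$ as arguments and with $\unbox_u$ as application. The witness for $w$
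  provides the term $\omega$ needed in normal forms.
\item $\Se_i$. Witnesses are predicates of level $i$. For a type $T$ with a neutral form,
  ${\uparrow}T$ gives a unique witness to each term with a neutral form, and none to other
  terms.
\item $\Nat$. Witnesses are generated inductively by one for $\ze$, a successor operation,
  and one element ${\uparrow}t$ for each $t$ with a neutral form. We interpret $\rec$ by
  recursion on the witness. On ${\uparrow}t$, the motive and the branches have normal forms,
  using $(\dagger)$. Hence the recursor has a neutral form, and we apply the map $\uparrow$ of
  the motive at ${\uparrow}t$.
\end{itemize}

The equations for $\Pi$ and $\square$ hold because abstraction and application of natural
maps are inverse. Those for $\rec$ and $\ifte$ hold by definition. Constraints and frame
rules equate only Booleans and worlds, whose witnesses are unique. All constructions
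are pointwise in $\gamma$ and commute with the inclusions
$\mathcal V_i\subseteq\mathcal V_{i+1}$, so they respect substitution and cumulativity.

\subsection{Fundamental Theorem}

\begin{theorem}\label{thm:fund}
Every expression has a normal form. Moreover, in a consistent context,
\begin{itemize}
\item $\Pi(x:S).T\approx\Pi(x:S').T'$ implies $S\approx S'$ and $T\approx T'$;
\item $\square_Rv.T\approx\square_{R'}v.T'$ implies $R=R'$ and $T\approx T'$.
\end{itemize}
\end{theorem}
\begin{proof}
By initiality, each expression in $\Gamma$ has an interpretation in the gluing model, which
depends only on its equivalence class. In a complete extension of $\Gamma$, the identity
substitution is witnessed by applying $\uparrow$ to the term variables. So every expression
has a witness there, and hence a normal form. Equivalent types have the same predicate
there, and hence the same head. Lemma~\ref{lem:local} brings the normal forms and the
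equivalences back to $\Gamma$. It also shows that a consistent context has a complete
extension, which gives $R=R'$.
\end{proof}

\section{Evaluation in Frames}

In this section we evaluate terms in an actual frame and read the values back, in the
manner of Berger and Schwichtenberg~\cite{BS}. We then show that this separates
inequivalent terms.

\subsection{Codes and Oracles}

Let $M$ be a countable model of $\Th$. We use the term variables as \emph{names}. A
\emph{direction} is a positive integer, a name or an element of $M$, and a \emph{position} is a
finite sequence of directions. A \emph{label} is a name, an element of $M$, or one of the
symbols $k$, $\lambda$, $\mathsf{box}$, $*$. A \emph{code} is a function from positions to labels.
An \emph{oracle} $O$ is a function from codes to $\{\ttt,\fff\}$.

We write codes as trees. The code $k(c_1,\dots,c_n)$ has the subtree $c_i$ in direction $i$.
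The codes $\lambda(x\mapsto c_x)$ and $\mathsf{box}(m\mapsto c_m)$ have subtrees indexed by
names and by elements of $M$. All positions left unspecified are labelled $*$.

\subsection{Evaluation and Readback}

Fix $M$ and $O$. A \emph{semantic type} $A$ is a set $|A|$ together with a map $\uparrow_A$ from
codes to $|A|$, a map $\downarrow_A$ from $|A|$ to codes, and a code $\lceil A\rceil$. We
interpret worlds by elements of $M$, types by semantic types, and contexts by sets of
environments. A constraint cuts out a subset. Atoms and conditionals have their
ordinary meaning. The code of $\Bool$, $\Nat$ or $\Se_i$ is that symbol.
\begin{itemize}
\item $\Bool$ has the elements $\ttt$ and $\fff$, with ${\uparrow}c=O(c)$ and
  ${\downarrow}\beta=\beta$.
\item $\Nat$ is freely generated by $\ze$, $\su$ and elements ${\uparrow}c$. Readback is
  structural, with ${\downarrow}{\uparrow}c=c$.
\item $\Se_i$ consists of the semantic types with $|A|\in\mathcal V_i$, and
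  ${\downarrow}A=\lceil A\rceil$. The type ${\uparrow}c$ has the codes as elements, identities as
  its two maps, and the code $c$.
\item $\Pi(A,F)$ consists of all dependent functions. Its code is
  $\Pi(\lceil A\rceil,\lambda(x\mapsto\lceil F({\uparrow}x)\rceil))$, and
  \[({\uparrow}c)(a)={\uparrow}\app(c,{\downarrow}a),\qquad
  {\downarrow}g=\lambda(x\mapsto{\downarrow}g({\uparrow}x)).\]
\item $\square_R(F)$ at $m_0$ is the product of the $|F(m)|$ over all $m$ with $R(m_0,m)$. With
  $m$ ranging over these elements, its code is
  $\square_R(\mathsf{box}(m\mapsto\lceil F(m)\rceil))$, and
  \[({\uparrow}c)(m)={\uparrow}\unbox(c,m),\qquad
  {\downarrow}g=\mathsf{box}(m\mapsto{\downarrow}g(m)).\]
\end{itemize}
The recursor with motive $F$ and branches $a,g$ is defined by recursion. Its value at
${\uparrow}c$ is
\[
  {\uparrow}_{F({\uparrow}c)}\,\rec\bigl(c,\ \lambda(x\mapsto\lceil F({\uparrow}x)\rceil),\
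  {\downarrow}a,\ \lambda(x\mapsto\lambda(y\mapsto{\downarrow}g({\uparrow}x,{\uparrow}y)))\bigr).
\]
The equations hold as in the usual set model, and the frame rules hold because $M$
satisfies $\Th$.

An \emph{assignment} $\theta$ sends world variables into $M$ and term variables to names. It
determines an environment for $\Gamma$ from left to right, sending $v$ to $\theta(v)$ and $x$ to
${\uparrow}\theta(x)$. If every constraint is met on the way, we say that $(M,O,\theta)$
\emph{satisfies} $\Gamma$. In that case we put
\[\nbe^{M,O,\theta}(t):={\downarrow}_{\intp T}\intp t.\]

Forms can be evaluated without types. The code $\|N\|_\theta$ is defined by recursion on
$N$. Variables and first-order terms go to their values under $\theta$. The symbols $k$ and
$*$ are kept. A binder ranges over all names or over all of $M$. The branch of
$\ifte(N_0,N_\ttt,N_\fff)$ is selected by $O(\|N_0\|_\theta)$, and that of
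$\ifte(\alpha,N_\ttt,N_\fff)$ by the truth of $\alpha$ in $M$.

\begin{lemma}\label{lem:stable}
Let $(M,O,\theta)$ satisfy $\Gamma$. If $e\Downarrow N$ in $\Gamma$, then
${\downarrow}\intp e=\|N\|_\theta$, where a world reads back as its value. If $t\Dne N$ in
$\Gamma$, then $\intp t={\uparrow}\|N\|_\theta$.
\end{lemma}
\begin{proof}
We use mutual induction on the derivations, for all $\theta$ at once. The neutral rules
are the defining equations of $\uparrow$ and of the recursor. The rules for constructors
and binders are the defining equations of $\downarrow$. Here $\theta[x\mapsto x']$ satisfies
$\Gamma,x:S@w$ for every name $x'$, and $\theta[v\mapsto m]$ satisfies $\Gamma,wRv$ exactly when the
guard $R(\omega,v)$ is true. For a neutral form used as a normal form, we have
${\downarrow}{\uparrow}c=c$ at $\Nat$, at universes and at types ${\uparrow}c'$. For a split on
$b$, the branch selected by $\|\cdot\|_\theta$ is $\beta=\intp b$, and $\Gamma,b=\beta$ is satisfied.
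The rule for $*$ does not occur, as a satisfied context is consistent.
\end{proof}

\subsection{Apartness}

A context $\Delta$ \emph{decides} $(N,\beta)$ if $N$ is a form of a test equivalent to $\beta$ in
$\Delta$. \emph{Apartness} in $\Delta$ is the least symmetric relation $\#$ on forms such that
\begin{enumerate}
\item $\ifte(N_0,N_\ttt,N_\fff)\mathrel\#N'$ if $\Delta$ decides $(N_0,\beta)$ and
  $N_\beta\mathrel\#N'$;
\item $\omega\mathrel\#\omega'$ if $\Delta$ decides $(\omega=\omega',\fff)$;
\item forms whose roots are different names or symbols among $k,\lambda,\mathsf{box}$ are apart;
\item forms with the same root $k$ are apart if two corresponding children are;
\item forms with the same binder are apart if their bodies are apart after the bound
  variable is replaced by some variable of $\Delta$.
\end{enumerate}
Apartness is preserved by extension.

\begin{lemma}\label{lem:apart}
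Let $e\Downarrow N$ and $e'\Downarrow N'$ be inequivalent expressions of the same sort in $\Gamma$.
Then $N\mathrel\#N'$ in some consistent extension of $\Gamma$. The same holds for two neutral
judgments that differ in their world, their type or their term.
\end{lemma}
\begin{proof}
We use induction on the total size of $N$ and $N'$. The context is consistent, so neither
form is $*$.
\begin{itemize}[label=Case,leftmargin=3em]
\item One form is a split on $b$. By splitting, $e\not\approx e'$ in $\Gamma,b=\beta$ for some
  $\beta$. Apply the induction hypothesis there, followed by (1).
\item The forms are $\omega$ and $\omega'$. Then $\Gamma,(\omega=\omega')=\fff$ is consistent, since
  otherwise splitting and the second frame rule give $\omega\approx\omega'$. Use (2).
\item The roots differ otherwise. Use (3).
\item The roots agree. Then the two derivations end in the same rule. Compare their
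  premises from left to right. If all agreed, the conclusions would agree, by congruence
  or $\eta$. The first pair that disagrees is either a pair of neutral judgments, or a pair
  of normal judgments with the same context and sort. The latter follows from the
  agreement of the earlier premises and from Theorem~\ref{thm:fund}. Apply the induction
  hypothesis to that pair, followed by (4) and (5). Under a binder $wRv$ both guards are
  decided to be $\ttt$, so (1) passes through them.\qedhere
\end{itemize}
\end{proof}

\subsection{Separation}

The next proof is a Henkin construction. Compare the completeness theorem of Dougherty
and Subrahmanyam for simply typed sums~\cite{DS}.

\begin{theorem}\label{thm:sep}
Two terms $t,t':T@w$ in $\Gamma$ are equivalent if and only if
$\nbe^{M,O,\theta}(t)=\nbe^{M,O,\theta}(t')$ whenever $(M,O,\theta)$ satisfies $\Gamma$. It suffices
to consider $\theta$ that fix all term variables.
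\end{theorem}
\begin{proof}
Equivalent terms have equal values. Conversely, let $t\not\approx t'$, with normal forms $N$
and $N'$. For each constraint $b=\beta$ of $\Gamma$, choose a normal form $N_b$ of $b$ in the
preceding part of $\Gamma$. By repeated use of Lemma~\ref{lem:apart}, choose a consistent
$\Gamma_0\sqsupseteq\Gamma$ in which $N\mathrel\#N'$ and each $N_b$ is apart from the constant
$\neg\beta$. Continue with a chain $\Gamma_0\sqsubseteq\Gamma_1\sqsubseteq\cdots$ of consistent
contexts such that
\begin{itemize}
\item every atom over the world variables of the chain is eventually decided;
\item if $(N_1,\ttt)$ and $(N_2,\fff)$ are decided for neutral forms $N_1,N_2$, then eventually
  $N_1\mathrel\#N_2$.
\end{itemize}
There are countably many such tasks. The first kind is met by splitting and the second
by Lemma~\ref{lem:apart}. From now on, ``decided'' and ``apart'' refer to some stage of the
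chain.

Let $M$ consist of the first-order terms over the chain, modulo decided equality, with
the decided atoms as its relations. By the frame rules, $M$ is a model of $\Th$. Let
$\theta$ send each world variable to its class and fix the term variables.

We define when a code $c$ \emph{matches} a form. Every code matches $*$. A name or a
first-order term is matched by its value. A conditional with test $N_0$ is matched if its
branch $N_\beta$ is matched for every decided $(N_0,\beta)$. For $k(\vec N)$, the root of $c$ must
be $k$ and the children must match. For a binder, the root must agree and, for each
variable $z$ of the chain of the appropriate kind, the subtree in direction $\theta(z)$ must
match the body instantiated at $z$. By induction on apartness, no code matches two apart
forms.

Put $O(c)=\ttt$ exactly when $c$ matches a neutral form $N_1$ with $(N_1,\ttt)$ decided. We
claim, by induction on the size of a form $N_2$, that $\|N_2\|_\theta$ matches $N_2$, and that
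$O(\|N_2\|_\theta)=\beta$ if $N_2$ is neutral and $(N_2,\beta)$ is decided. The first claim follows
from the induction hypotheses, the second hypothesis being used for the test of a
conditional. The second claim is then immediate for $\beta=\ttt$. If it failed for
$\beta=\fff$, the code $\|N_2\|_\theta$ would match two apart forms.

Thus apart forms have different codes. By induction along $\Gamma$ and
Lemma~\ref{lem:stable}, each constraint has $\intp b=\|N_b\|_\theta\ne\neg\beta$, so $\Gamma$ is
satisfied. The same lemma gives $\nbe(t)=\|N\|_\theta\ne\|N'\|_\theta=\nbe(t')$.
\end{proof}

\section{Finitely Supported Oracles}

The oracle just constructed inspects infinitely many positions. In this section we
replace it by one that inspects finitely many. The argument does not involve type
theory, and its notation is independent of the previous sections.

\subsection{Queries and Events}

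Let $P$ and $\Lambda$ be any nonempty sets of positions and labels. Codes are functions
$P\to\Lambda$, and $\Omega$ is the set of oracles. An oracle is \emph{supported} on $X\subseteq P$ if
$O(c)$ depends only on the restriction $c|_X$.

A \emph{query} is a function $a$ from $\Omega$ to codes. Its \emph{answer} at $O$ is $O(a(O))$. For
$y\in P$ we write $a(y)$ for the function $O\mapsto a(O)(y)$.

\begin{definition}
No query has level $-1$. A function on $\Omega$ is \emph{$(j,k)$-bounded} if it is determined by
the answers of at most $k$ queries of level $j$ and width $k$. A query $a$ has \emph{level $j+1$
and width $k$} if every $a(y)$ is $(j,k)$-bounded. An \emph{event} of level $j$ and width $k$ is a
subset of $\Omega$ with a $(j,k)$-bounded indicator function.
\end{definition}

Levels and widths are upper bounds. Queries of level $0$ are constant, and the events of
level $-1$ are $\emptyset$ and $\Omega$. We write $[Z=\sigma]$ for the event that a tuple $Z$ of
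queries has the answers $\sigma$.

\begin{theorem}[Finite support]\label{thm:support}
Every nonempty event contains an oracle supported on a finite set.
\end{theorem}

The uniform bound on the width is necessary, as a search idea of
Escard\'o~\cite{Escardo} shows. Let $c_m=1^m00\cdots$ and $c_\infty=11\cdots$. Let $a(O)=c_m$ and
$a'(O)=c_{m+1}$ for the least $m$ with $O(c_m)\ne O(c_{m+1})$, taking $m=\infty$ if there is none.
Each label of $a$ and $a'$ depends on finitely many answers. Some oracles answer $a$ and $a'$
alike while answering $c_0$ and $c_\infty$ differently, but no finitely supported one does.

The plan of the proof is as follows. A query either reduces to a lower level, or has
infinitely many positions whose labels can be switched independently. With $L$ switches it
can take $2^L$ codes, while only polynomially many other queries have to be kept apart
from it.

\subsection{Indiscernible Sequences}

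Let $V_\xi$ be a limit stage of the set-theoretic hierarchy containing $P$ and $\Lambda$, and
let $\prec$ well-order it. We work in an $\aleph_1$-saturated, strongly
$\aleph_1$-homogeneous elementary extension $\MM$ of $(V_\xi,\in,\prec,P,\Lambda)$. Positions,
labels, oracles, queries and events now mean those of $\MM$. Levels, widths and the word
``finite'' keep their standard meaning. It suffices to prove Theorem~\ref{thm:support} in
$\MM$, since having a support of a given finite size is a first-order property.

Let $\cQ_j$ and $\cE_j$ be the sets of queries and of events of level $j$, of all widths.
Each $\cE_j$ is a Boolean algebra. We use $\prec$ to make choices definably. Tuples are
\emph{conjugate} if an automorphism of $\MM$ maps one to the other. We need three standard
facts; see~\cite{TZ} for indiscernibles and coheirs, and~\cite{Jech} for supports.

\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
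\item An \emph{array} consists of finitely many families, each indexed by a power of one
  infinite linear order. For any array and parameter $c$ there is an array indiscernible
  over $c$, such that any formula over $c$ true of a finite subarray is true of a subarray of
  the original with the same order pattern. This is Ramsey's theorem with compactness. If
  the original was indiscernible over part of $c$, the new array may be taken conjugate to it
  over that part.
\item Let $(x_m)_{m\in\mathbb Q}$ be indiscernible, and let its \emph{hull} $H$ be its definable
  closure. Order automorphisms of $\mathbb Q$ act on $H$ by elementary maps. Each $h\in H$ has a
  least finite \emph{support} $I\subseteq\mathbb Q$, such that $h$ is fixed whenever $I$ is fixed
  pointwise.
\item For any $a$ and $y$ there is an indiscernible sequence $x_m=(a,y_m)$, with $y_m$
  conjugate to $y$ over $a$, in whose hull every element of empty support is definable from
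  $a$.
\end{enumerate}
For (M3), the definable closure $B$ of $a$ is a countable elementary substructure, and we take
a coheir sequence over $B$. If a definable function has the same value on an earlier and a
later tuple, finite satisfiability puts that value in $B$.

Given finitely many elements of a hull and $t\in\mathbb Q$, let $m$ range over the interval
around $t$ bounded by the other points of their supports. We write $h[m]$ for the result of
moving $t$ to $m$ and fixing those points. This is an indiscernible sequence. For a finite
family $\cK$ of finite subsets of $\mathbb Q$, let $\cE_j(\cK)$ be the Boolean algebra generated by
the events of $\cE_j\cap H$ whose support lies in a member of $\cK$. Put
$\cK-t=\{I\setminus\{t\}:I\in\cK\}$.

\begin{lemma}[Limits]\label{lem:limit}
For $f\in\cE_j(\cK)$ and $t\in\mathbb Q$ there is $\bar f\in\cE_j(\cK-t)$ containing every $f[m]$, such
that each nonempty $q\in\cE_j$ inside $\bar f$ meets all but finitely many $f[m]$.
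\end{lemma}

Here $q$ need not lie in the hull. We call $\bar f$ the \emph{limit} of the sequence. In
particular, every indiscernible sequence of events has a limit. The lemma has two
consequences.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item For $g,g'\in\cE_j$, if $g\cap f[m]\subseteq g'$ for infinitely many $m$, then
  $g\cap\bar f\subseteq g'$.
\item Any two members of an indiscernible sequence of nonempty events meet.
\end{enumerate}

Lemma~\ref{lem:limit} is trivial for $j=-1$. We prove it together with all other lemmas of
this section by induction on $j$. So fix $j\ge0$ and assume all of them at lower levels.

\subsection{Pure Queries}

\begin{lemma}\label{lem:eq}
For $a,b\in\cQ_j$ there is a largest event $e(a,b)\in\cE_{j-1}$ on which $a$ and $b$ return the
same code. It is definable from $a$ and $b$.
\end{lemma}
\begin{proof}
Consider the \emph{separating events} $D_y=[a(y)\ne b(y)]$, which lie in $\cE_{j-1}$. For each
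$y$, apply (M3) over $(a,b)$. The limit of the $D_{y_m}$ is definable from $a$ and $b$, so it
contains $D_y$. By saturation, finitely many such limits together contain all $D_y$. Let
$e(a,b)$ be the complement of their union. An event on which $a$ and $b$ agree misses every
$D_y$, so it misses these limits.
\end{proof}

By maximality, $e(a,b)\cap e(b,c)\subseteq e(a,c)$. We call $a$ and $b$ \emph{far} on
$p\in\cE_{j-1}$ if $p\cap e(a,b)=\emptyset$. Every nonempty event of $\cE_{j-1}$ inside $p$ then meets
a separating event.

\begin{lemma}\label{lem:escape}
Let $r_m\in\cE_{j-1}$ and $z_m\in\cQ_j$ form a sequence indiscernible over $c\in\cQ_j$. If $z_m$ and
$z_{m'}$ are far on $r_m\cap r_{m'}$ for $m\ne m'$, then $z_m$ and $c$ are far on $r_m$.
\end{lemma}
\begin{proof}
The events $r_m\cap e(z_m,c)$ are indiscernible and pairwise disjoint. By (L2) they are empty.
\end{proof}

\begin{definition}
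At level $0$, every query is \emph{pure} on every event. For $j\ge1$, a query $a\in\cQ_j$ is
\emph{pure} on $p\in\cE_{j-1}$ if there are $\kappa\in\cE_{j-1}$, answer vectors $\sigma_0,\sigma_1$, and a
sequence of \emph{switches} $(y_m,r_m,Z_m)$, indiscernible over $a$ and $\kappa$, as follows. Each
$y_m$ is a position, $r_m\in\cE_{j-2}$, and $Z_m$ is a tuple from $\cQ_{j-1}$. Moreover,
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item the entries of $Z_m$ are pure and pairwise far on $r_m$;
\item corresponding entries of $Z_m$ and $Z_{m'}$ are far on $r_m\cap r_{m'}$ for $m\ne m'$;
\item for each $m$ there are labels $\ell_0\ne\ell_1$ such that $a(y_m)=\ell_\nu$ throughout
  $\kappa\cap r_m\cap[Z_m=\sigma_\nu]$;
\item $p\subseteq\kappa\cap\bar r$.
\end{enumerate}
\end{definition}

Purity and farness refer to the level at which a query is considered. Both pass to
smaller events and to conjugates.

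\begin{lemma}\label{lem:pure}
For $a\in\cQ_j$, there is a finite partition of $\Omega$ into events of $\cE_{j-1}$, on each of which
$a$ is pure or agrees with a query of $\cQ_{j-1}$. These events and queries are definable from $a$.
\end{lemma}
\begin{proof}
We may assume $j\ge1$. Fix a position $y$ and take a sequence as in (M3). The function
$a(y_0)$ is determined by the answers of finitely many queries of $\cQ_{j-1}$ with support in
$\{0\}$. Apply Lemma~\ref{lem:cells} below to them, at level $j-1$. It partitions $\Omega$ into
events $r\in\cE_{j-2}$. On each of these, $a(y_0)$ is a function $g_r(\sigma',\sigma)$ of the answers
$\sigma'$ of a tuple $Z'$ and the answers $\sigma$ of a tuple $Z$. The entries of $Z'$ have empty
support, and those of $Z$ have support $\{0\}$.

Whenever $g_r(\sigma',-)$ is not constant, the triples $(y_m,r[m],Z[m])$ are switches for $a$ with
$\kappa=[Z'=\sigma']$. So $a$ is pure on $\kappa\cap\bar r$, which is definable from $a$ by (M3). Let
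$p$ be the union of these finitely many events, and let $K$ list the entries of all the
$Z'$. Since $r\subseteq\bar r$, the following holds of $y_0$, and hence of $y$, for some $k$:
\begin{quote}
outside $p$, the function $a(y)$ is determined by the answers of $K$ and of at most $k$ queries
of level $j-2$ and width $k$.
\end{quote}
This is a first-order property of $y$ over $a$. By saturation, finitely many triples $(p,K,k)$
serve all $y$. Combining them, we may assume that one triple does. For each answer vector
$\sigma'$ of $K$, substitute $\sigma'$ into these functions, for all $y$. This defines a query of
$\cQ_{j-1}$ that agrees with $a$ on $[K=\sigma']\setminus p$. Finally, $p$ is a finite union of events
on which $a$ is pure.
\end{proof}

\subsection{Cells}

We next remove from the support of a query the indices on which its code does not really
depend.

\begin{lemma}\label{lem:patch}
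Let $h_m\in\cE_{j-1}$ and $a_m\in\cQ_j$ form an indiscernible sequence, with $a_m=a_{m'}$ on
$h_m\cap h_{m'}$. There is a unique $b\in\cQ_j$ that agrees with each $a_m$ on $h_m$, and has the
$\prec$-least label at every position outside $\bar h$. It is definable from the sequence.
\end{lemma}
\begin{proof}
Say that a function $\phi:\Omega\to\Lambda$ \emph{fits} $m$ at $y$ if $\phi=a_m(y)$ on $h_m$. Two bounded
functions of level $j-1$ that fit all $m$ at $y$ agree on $\bar h$, by (L1). This gives
uniqueness.

For every $k$ there is $n_k$ such that a $(j-1,k)$-bounded function that fits $n_k$ indices at $y$
fits all of them. Indeed, the events $h_m\cap[\phi\ne a_m(y)]$ have width bounded in terms of
$k$, lie in $\bar h$, and miss $h_{m'}$ for each fitted $m'$. If nonempty events of one width inside
$\bar h$ could miss arbitrarily many $h_{m'}$, then by indiscernibility and saturation one would
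miss infinitely many. This contradicts Lemma~\ref{lem:limit}.

Now fix $y$, and suppose first that the sequence is indiscernible over $y$. List the finitely
many values of $a_m(y)$ on $h_m$ as $\ell_m^1,\dots,\ell_m^n$, and put
$f_m^\nu=h_m\cap[a_m(y)=\ell_m^\nu]$. By (L2), $f_m^\nu$ meets $f_{m'}^\nu$, so $\ell_m^\nu$ does not
depend on $m$. For $\nu\ne\mu$, every $f_m^\nu$ misses every $f_{m'}^\mu$, so the limits
$\bar f^\nu$ are disjoint by (L1). The function with value $\ell^\nu$ on $\bar f^\nu$, and constant
elsewhere, fits all $m$. It is $(j-1,k)$-bounded for some $k$.

For a general $y$, apply this to a conjugate sequence given by (M1). That some
$(j-1,k)$-bounded function fits $n_k$ given indices at $y$ is a first-order statement. It
therefore holds for some $n_k$ indices of the original sequence, and that function fits
all indices.

So every $y$ satisfies, for some $k$, the formula saying that a $(j-1,k)$-bounded function
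fits $1,\dots,n_k$ at $y$. By saturation, one $k$ serves all $y$. These functions define $b$ on
$\bar h$.
\end{proof}

A query $z$ in a hull is \emph{faithful} on $r$ if, for each $t$ in its support, $z$ and $z[m]$ are
far on $r$ for all $m>t$ sufficiently close to $t$.

\begin{lemma}[Cells]\label{lem:cells}
Consider finitely many queries of $\cQ_j\cap H$, each with support in a member of $\cK$. There is
a finite partition of $\Omega$ into events $r\in\cE_{j-1}(\cK)$, each with a tuple $Z$ from
$\cQ_j\cap H$, such that
\begin{itemize}
\item every entry of $Z$ has support in a member of $\cK$;
\item the entries of $Z$ are pure, faithful and pairwise far on $r$;
\item on $r$, the answers of $Z$ determine the answers of the given queries.
\end{itemize}
\end{lemma}
\begin{proof}
We first treat one query $a$ with support $I$. We claim that $\Omega$ has a finite partition in
$\cE_{j-1}(\{I\})$ such that, on each part, $a$ agrees with a query with support in $I$ that either
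lies in $\cQ_{j-1}$ or is pure and faithful there. We use induction on $|I|$.

Fix $s\in I$, put $I_0=I\setminus\{s\}$, and let $a_m$ be the result of moving $s$ to $m$. Let $g_s$
be the limit of $e(a_s,a_m)$ over $m>s$. Outside $\bigcup_{s\in I}g_s$ the query $a$ is faithful,
and Lemma~\ref{lem:pure} gives the claim there. It remains to cover $g_s$ by finitely many
events of $\cE_{j-1}(\{I\})$ on which $a$ agrees with a query with support in $I_0$.

For $s<t$, the event $e(a_s,a_t)$ is the limit of $e(a_s,a_m)\cap e(a_t,a_m)$ over $m>t$. One
inclusion is transitivity with (L1). For the other, a nonempty event inside $e(a_s,a_t)$
lies in $g_s$. It therefore meets some $e(a_s,a_m)$ with $m>t$, and by transitivity it meets
the intersection. By the support clause of Lemma~\ref{lem:limit}, $e(a_s,a_t)$ is thus a
finite union of events $c_s\cap d_t$, where $c_s$ has support in $I_0\cup\{s\}$ and $d_t$ has support
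in $I_0\cup\{t\}$. The corresponding events $c_s\cap\bar d$ cover $g_s$.

Fix one such pair and put $h_m=\bar c\cap d_m$. For all $s'<m,m'$ we have
$c_{s'}\cap d_m\cap d_{m'}\subseteq e(a_m,a_{m'})$. So $a_m=a_{m'}$ on $h_m\cap h_{m'}$, by (L1).
Lemma~\ref{lem:patch} gives a query $b$, whose support lies in $I_0$ by uniqueness. For $m>s$ we
have $c_s\cap d_m\subseteq e(a_s,b)$. Hence $a=b$ on $c_s\cap\bar d$, by (L1). This proves the claim.

Now take a common refinement of the partitions for the given queries. Refine it by the
answers of the queries of $\cQ_{j-1}$ that occur. Refine it also by $e(z,z')$ for pure faithful
queries with the same support, and discard one of the two where they agree. Faithful
queries with different supports are already far: apply Lemma~\ref{lem:escape}, moving an
index that lies in only one of the supports.
\end{proof}

We call the events $r\cap[Z=\sigma]$ \emph{cells}. Every event of $\cE_j(\cK)$ is a finite union of
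cells. Taking a constant sequence, we see that every event of $\cE_j$ is a finite union of
cells definable from it.

\subsection{Realizing Cells}

\begin{definition}
A \emph{plan} of height $d$ with parameter $L$ consists of a finite set $X$ of positions and
finite lists $S_i$ from $\cQ_i$, for $0\le i\le d$. Some entries are \emph{fixed}, meaning that they
carry a prescribed answer. Let $G_i$ be the event that the fixed entries of $S_0,\dots,S_i$ have
their prescribed answers, with $G_{-1}=\Omega$. We require the following.
\begin{enumerate}[label=(\alph*)]
\item For $i<d$ and two entries $a,b$ of $S_i$, there is $y\in X$ with
  $G_{i-1}\subseteq[a(y)\ne b(y)]$, unless both are fixed with the same answer.
\item For $i\ge1$, each entry $a$ of $S_i$ owns $L$ pairs $(y,Z)$. Here $y\in X$, and $Z$ is a tuple of
  unfixed entries of $S_{i-1}$. Within $G_{i-1}$, two answer vectors for $Z$ force two different
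  labels $a(y)$. No entry occurs in two such tuples.
\end{enumerate}
The \emph{size} of the plan is $|X|+\sum_i|S_i|$.
\end{definition}

\begin{lemma}\label{lem:plan}
Let an array indexed by $\mathbb N$ consist of queries of $\cQ_j$ and of events of $\cE_{j-1}$.
Suppose that the events have bounded width and the finite intersection property. Suppose
also that each query $a$ is pure on an event $p$ with the same index, and that these pairs
$(a,p)$ lie in finitely many conjugacy classes.

Then there is $C$ such that, for every $L\ge2$, there are an $L$-element set
$J\subseteq\mathbb N$ and a plan of height $j$ with parameter $L$, width at most $C$ and size at most
$L^C$, as follows. The list $S_j$ consists of the queries indexed in $J$, and $G_{j-1}$ lies inside
all events indexed in $J$.
\end{lemma}
\begin{proof}
For $j=0$ all events are $\Omega$, and there is nothing to construct. Let $j\ge1$. By (M1) we
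may assume that the array is indiscernible, because the hypotheses pass to the new array
and the conclusion for fixed $C$ and $L$ is first-order. Now the events also lie in finitely
many conjugacy classes. We choose cell decompositions and switch sequences once for each
class, and transport them by conjugation.

We build an array one level lower. By saturation, some oracle $O$ lies in all given
events. For each of them, choose a cell $r\cap[Z=\sigma]$ of it that contains $O$. The entries of
$Z$ become new queries, fixed to the answers $\sigma$. Start a family $\Phi$ of events of
$\cE_{j-2}$ with
\begin{itemize}
\item these events $r$;
\item the limits $\bar r$ from (P4), for all the given queries;
\item a separating event containing $O$, for each two fixed queries with different answers.
\end{itemize}
All of them contain $O$.

Next, enumerate the pairs $(a,n)$ of a given query and a natural number. For each pair in
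turn we choose a triple $(y,r,Z)$ conjugate, over $a$ and $\kappa$, to a switch of $a$. The
entries of $Z$ become new unfixed queries. We add $r$ to $\Phi$, together with events that
separate the entries of $Z$ from each other and from all new queries chosen so far.

This can be done so that $\Phi$ keeps the finite intersection property. By saturation, it
suffices to deal with finitely many earlier queries and with one finite intersection
$q\subseteq\bar r$ from $\Phi$. By (M1), replace the switch sequence by a conjugate over
$a,\kappa,\bar r$ that is indiscernible over those queries. By Lemma~\ref{lem:limit}, $q$ meets
some $r_m$. By (P1), (P2) and Lemma~\ref{lem:escape}, all pairs to be separated are far on
$r_m$. So we can intersect $q\cap r_m$ with separating events one after another, keeping it
nonempty.

The new queries and $\Phi$ form an array: a switch has the index of $a$ followed by $n$, and a
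separating event has the indices of its two queries. This array satisfies the hypotheses
at level $j-1$. Take $J$ and a plan for it, mark the fixed queries in $S_{j-1}$, and add $S_j$.
Add to $X$ the positions of the switches and separating events indexed in $J$.

The separating events give (a). The chosen cells show that $G_{j-1}$ lies in each given event
indexed in $J$, and hence in the relevant events $\kappa$. The switches chosen for $(a,n)$ with
$n\in J$ then give (b), by (P3). The widths are bounded independently of $L$, and the size is
polynomial in $L$.
\end{proof}

\begin{lemma}[Realization]\label{lem:real}
Let the entries of a tuple $U$ from $\cQ_j$ be pure and pairwise far on a nonempty
$p\in\cE_{j-1}$. For every $\tau$, the event $p\cap[U=\tau]$ contains a finitely supported oracle.
\end{lemma}
\begin{proof}
Shrink $p$ so that it lies in a separating event for each two entries of $U$. Apply
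Lemma~\ref{lem:plan} to the finite array formed by $U$ and $p$. Add the separating positions to
$X$ and fix $S_j=U$ to the answers $\tau$. Now (a) also holds for $i=j$, and
$G_j\subseteq p\cap[U=\tau]$.

Put $D_j=S_j$. Let $D_{i-1}$ consist of $S_{i-1}$ and, for each $a\in D_i$ and $y\in X$, of at most
$C$ queries of level $i-1$ and width $C$ whose answers determine $a(y)$. The total size of the
$D_i$ is polynomial in $L$. Choose $L$ so that it is less than $2^L$.

We construct a finite table of answers for functions $X\to\Lambda$, and consider the oracles
supported on $X$ that follow the table. The \emph{trace} of a query is its code restricted to
$X$. Before stage $i$ we maintain these properties:
\begin{itemize}
\item the table determines the traces of $D_0,\dots,D_i$, and is defined exactly on the traces of
  $D_0,\dots,D_{i-1}$;
\item it forces $G_{i-1}$;
\item it is undefined on the traces of $S_i$.
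\end{itemize}
The empty table has them for $i=0$. At stage $i$, give the fixed entries of $S_i$ their
answers. By (a) there is no conflict, and the unfixed entries can still be answered
independently. By (b), each $a\in S_{i+1}$ can be given $2^L$ different patterns of labels at its
own positions. Choose one that differs from the traces of all of $D_0,\dots,D_i$. The choices
for different $a$ use different entries. Answer the remaining traces of $D_i$ arbitrarily.
The three properties now hold for $i+1$. After stage $j$, any oracle that follows the table
lies in $G_j$.
\end{proof}

\subsection{Closing the Induction}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Limits can be taken separately in a finite union, so let $f$ be a cell
$r\cap[Z'=\sigma']\cap[Z=\sigma]$. Here $Z$ collects the entries whose support contains $t$. Put
\[\bar f:=\bar r\cap[Z'=\sigma'].\]
This event lies in $\cE_j(\cK-t)$ and contains every $f[m]$.

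Suppose that a nonempty $q\in\cE_j$ inside $\bar f$ misses infinitely many $f[m]$. By (M1), we
can replace the sequence $(r[m],Z[m])$ by a conjugate over $\bar r$ and $Z'$, so that it is
indiscernible over $q$ and $q$ misses every $f[m]$. Take a nonempty cell $p\cap[U=\tau]$ of $q$,
definable from $q$. Since $p$ meets $\bar r$, it meets some $r[m]$. On $p\cap r[m]$, the entries
of $U$ and $Z[m]$ are pure. They are pairwise far there, by faithfulness and
Lemma~\ref{lem:escape}. Lemma~\ref{lem:real} gives an oracle in
\[p\cap r[m]\cap[U=\tau]\cap[Z[m]=\sigma].\]
It lies in $q$, hence in $[Z'=\sigma']$, and hence in $f[m]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
A nonempty event contains a nonempty cell. Apply Lemma~\ref{lem:real}.
\end{proof}

\section{The Normalization Algorithm}

In this section we return to $\Mint(\C)$ and combine the previous results.

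\subsection{Finite Refutations}

\begin{lemma}\label{lem:refute}
Let $t,t':T@w$ in $\Gamma$ have normal forms $N,N'$. For each constraint $b=\beta$ of $\Gamma$, let
$N_b$ be a normal form of $b$ in the preceding part of $\Gamma$. From these data one can compute
quantifier-free formulas $\psi_1,\psi_2,\dots$ such that $t\not\approx t'$ if and only if
$\neg\psi_n\notin\Th$ for some $n$.
\end{lemma}
\begin{proof}
Given $M$, $\theta$ and a position $y$, consider this condition on an oracle:
\begin{equation}\label{eq:refute}
  \text{each $\|N_b\|_\theta$ has the required root $\beta$, and }
  \|N\|_\theta(y)\ne\|N'\|_\theta(y).
\end{equation}
By induction along $\Gamma$ and Lemma~\ref{lem:stable}, the first part says that $\Gamma$ is
satisfied. So by Theorem~\ref{thm:sep}, $t\not\approx t'$ exactly when \eqref{eq:refute} holds for
some $M$, $\theta$, $y$ and $O$, where $\theta$ fixes the term variables.

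For any form $N_0$, the map $O\mapsto\|N_0\|_\theta$ is a query whose level and width are at most
the size of $N_0$. Indeed, a position determines the values of the bound variables that it
passes. The label there thus depends on at most one instance of each neutral test in
$N_0$, and these tests are smaller forms. Hence \eqref{eq:refute} defines an event. By
Theorem~\ref{thm:support}, we may restrict it to finitely supported oracles.

Take $n$ new world variables. Let $X_n$ consist of the sequences of length at most $n$ over
these variables, the first $n$ names and the numbers $1,\dots,n$. Under a suitable assignment
and for large $n$, it covers any given finite set of positions. To evaluate the forms on
$X_n$ with an oracle supported on $X_n$, we need only the finitely many instances of their
subforms at these directions. The labels that arise are symbols, names and values of
finitely many first-order terms. Given the truth values of the atoms in these instances,
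and of the equalities between these terms and variables, we can try all tables and decide
whether \eqref{eq:refute} holds for some $y\in X_n$ and some such oracle. Let $\psi_n$ be the
disjunction of the successful truth assignments. It is satisfiable in a countable model of
$\Th$ exactly when $\neg\psi_n\notin\Th$.
\end{proof}

\subsection{Soundness and Completeness}

\begin{theorem}\label{thm:main}
Let $\C$ be any nonempty class of frames. There is a function $\nf$, computable relative to
$\Th$, that sends each $\Gamma\vdash t:T@w$ to a normal term $\nf_\Gamma^T(t)$ such that
\begin{itemize}
\item (soundness) $\Gamma\vdash t\approx\nf_\Gamma^T(t):T@w$;
\item (completeness) if $\Gamma\vdash t\approx t':T@w$, then $\nf_\Gamma^T(t)$ and $\nf_\Gamma^T(t')$ are
  identical.
\end{itemize}
Conversely, $\Th$ is computable from any function with these two properties. Equivalence
of well-typed terms is Turing equivalent to $\Th$.
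\end{theorem}
\begin{proof}
Relative to $\Th$ we can enumerate derivations of typing, of equivalence and of normal
forms. Given $t$ and $t'$, search for the normal forms required by Lemma~\ref{lem:refute}.
They exist by Theorem~\ref{thm:fund}. Then search in parallel for a derivation of
$t\approx t'$ and for an $n$ with $\neg\psi_n\notin\Th$. Exactly one of the searches succeeds, so
equivalence is decidable relative to $\Th$.

Enumerate the normal terms of sort $T@w$ in $\Gamma$, and let $\nf_\Gamma^T(t)$ be the first one
equivalent to $t$. It exists by Theorem~\ref{thm:fund}, and both properties are immediate.

Conversely, a sound and complete function decides equivalence. A formula $\varphi$ lies in
$\Th$ exactly when $\ulcorner\varphi\urcorner\approx\ttt$ in a context of world variables. One direction
is the first frame rule. For the other, evaluate in a countable substructure of a member of
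$\C$ in which $\varphi$ fails.
\end{proof}

\begin{corollary}
A sound and complete normalization algorithm exists for
\begin{enumerate}
\item every nonempty class defined by finitely many universal sentences without function
  symbols, such as linear frames and frames of bounded branching, width or depth;
\item the frames of all fifteen logics of the modal cube, where seriality is expressed by
  $R(v,f(v))$;
\item the single frames $(\mathbb Z,<,+,0,1)$ and $(\mathbb R,<,+,\cdot,0,1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), a counterexample to a quantifier-free formula can be restricted to the values of
its variables. This covers ten logics of the cube. For the other five, restrict a
counterexample to the values of its subterms, leaving $f$ partial. Any such finite frame
extends to a serial one by adding one reflexive world. For $KD$ and $KD4$, make it accessible
from all worlds. For $KDB$, relate it to all worlds in both directions. For $KD5$ and $KD45$,
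make it accessible from the worlds without successors, which in a Euclidean frame have no
predecessors. So a finite search decides $\Th$ in each case. Part (3) follows from the
decision procedures of Presburger and Tarski.
\end{proof}

\subsection{Relation with Context Stacks}

Let $\C$ be the class of frames for $K$, $T$, $K4$ or $S4$. The unbox levels that \Mint{} admits
are then $\{1\}$, $\{0,1\}$, the positive integers, or all natural numbers, respectively.
Translate a stack $\Gamma_0;\dots;\Gamma_n$ to the context
\[v_0,\ \Gamma_0@v_0,\ v_0Rv_1,\ \Gamma_1@v_1,\ \dots,\ v_{n-1}Rv_n,\ \Gamma_n@v_n.\]
An elimination $\unbox_l\,t$ at the top of the stack becomes $\unbox_{v_n}\,t$, with $t$ at
$v_{n-l}$. Its side condition follows from the first frame rule, because $l$ is an admitted
level. A unified substitution becomes an ordinary substitution, whose offsets determine
the images of the world variables. Each rule of \Mint, read with its typing annotations,
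becomes a derivable rule.

\begin{lemma}
Distinct normal forms of \Mint{} of the same type have inequivalent translations.
\end{lemma}
\begin{proof}
Let $M=\mathbb N$, with $R(i,i')$ exactly when $i'-i$ is an admitted level. This frame lies in
$\C$. Send $v_i$ to $i$ and take any oracle. A normal form of \Mint{} translates to a normal form
whose only conditionals are the guards of boxes. In its code, follow a new name at each
$\lambda$, and follow the direction $i+1$ at each box located at world $i$. This selects the
syntax tree of the original form, except that $\unbox_l\,t$ at world $i$ appears as
$\unbox(t,i)$. The world of the neutral term $t$ can be read from the outermost $\unbox$ on its
spine, or from its head variable if there is none. This recovers $l$. So distinct normal
forms have distinct codes, and Lemma~\ref{lem:stable} shows that their translations are
inequivalent.
\end{proof}

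\end{document}
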